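\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Nodal sets of Robin eigenfunctions]{Nodal sets of Robin eigenfunctions: the sharp dependence on the Robin parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a Robin eigenfunction with eigenvalue $\lambda$ and parameter $\alpha\in\R$ on a real analytic domain with connected boundary. We prove that its interior nodal set and its boundary nodal set have measure at most
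$C(1+\sqrt{\alpha_-}+|\lambda+\alpha_-^2|^{1/2})$. The same quantity controls the doubling inequality on the boundary. The nodal bounds are attained on the ball for every $\alpha$. For the lowest eigenfunctions they are of order $|\alpha|^{1/2}$ as $\alpha\to-\infty$, where the known bounds are of order $|\alpha|$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with real analytic boundary $\Gamma$ and outer unit normal $\nu$. We study real solutions $u\not\equiv0$ of
\begin{equation}\label{robin}
\left\{\begin{array}{ll}
-\triangle u=\lambda u&\text{in }\Omega,\\
\partial_\nu u+\alpha u=0&\text{on }\Gamma,
\end{array}\right.
\end{equation}
where $\alpha\in\R$. This is the Neumann problem if $\alpha=0$ and the Steklov problem if $\lambda=0$. The Dirichlet problem is the limit $\alpha\to+\infty$. We ask how the size of the nodal sets of $u$ depends on the pair $(\alpha,\lambda)$.

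Donnelly and Fefferman \cite{DF,DF2} proved Yau's upper bound $C\sqrt\lambda$ on analytic manifolds, either closed or with Dirichlet or Neumann conditions; see also Lin \cite{Lin}. Sharp bounds for boundary nodal sets were found by Toth and Zelditch \cite{TZ} for planar Neumann eigenfunctions, and by Zelditch \cite{Z} for Steklov eigenfunctions. Zhu \cite{Zh} treated \eqref{robin} in all dimensions. On analytic domains he bounded both the interior and the boundary nodal set by $C(|\alpha|+\sqrt{|\lambda|})$. On smooth domains he proved a polynomial interior bound, and a boundary doubling inequality with exponent $C(|\alpha|+\sqrt{|\lambda|})$.

The interior estimate has since been improved. For $\alpha>0$, the dependence on $\alpha$ was removed by F.~Liu, Tian and Yang \cite{LTY} on analytic domains, and by H.~Liu, Tian and Yang \cite{LTY1} on $C^{1,1}$ domains. The latter authors \cite{LTY2} then obtained the bound $C(\sqrt{\lambda_+}+\alpha_-)$ on $C^{1,1}$ domains for $n\geq3$, even for variable $\alpha$.

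For negative $\alpha$, all these bounds are at least of order $|\alpha|$. This is correct for fixed $\lambda$. However, as $\alpha\to-\infty$ the spectrum begins near $-\alpha^2$. The eigenfunctions there decay at rate $|\alpha|$ in the normal direction, and we show that this decay does not contribute to the nodal set. Put
\begin{equation}\label{Lam}
\sigma=\alpha_-=\max(-\alpha,0),\qquad
\Lambda=1+\sqrt\sigma+\sqrt{|\lambda+\sigma^2|}.
\end{equation}
The first eigenvalue satisfies $\lambda_1(\alpha)=-\sigma^2+O(1+\sigma)$; see \cite{PP}. So $\Lambda$ is comparable to $1+\sqrt\sigma+\sqrt{\lambda-\lambda_1(\alpha)}$. In the three theorems below, $\Gamma$ is connected and the constants depend only on $\Omega$.

\begin{theorem}\label{th1}
For every $\alpha\in\R$ and every eigenfunction $u$ of \eqref{robin},
\[
H^{n-1}(\{x\in\Omega: u(x)=0\})\le C\Lambda .
\]
\end{theorem}

We outline the proof in the new range $\Lambda\ll\sigma$. Let $d$ be the distance to $\Gamma$. We first show that $e^{\sigma d}u$ extends holomorphically to a fixed neighborhood of $\Gamma$ with growth $e^{C\Lambda}$. This argument cannot reach the cut locus of $\Gamma$, where several boundary points compete and normal rays may focus. There we use two further estimates. The first is a lower bound for $u$ on small balls, which comes from testing $u$ on an inscribed sphere against a polynomial approximation of $e^{\sigma d}u$. The second isolates the contribution of one nearest boundary point, with explicit control near focal points. The set where this contribution does not dominate has volume about $\Lambda/\sigma$, so a nodal density of order $\sigma$ can be tolerated on it.

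On the boundary, the same parameter replaces $|\alpha|+\sqrt{|\lambda|}$ in \cite[Theorem 3 and Corollary 1]{Zh}.

\begin{theorem}\label{th2}
For every $\alpha\in\R$ and every eigenfunction $u$ of \eqref{robin},
\[
H^{n-2}(\{w\in\Gamma: u(w)=0\})\le C\Lambda .
\]
\end{theorem}

In particular, the Neumann bound $C\sqrt\lambda$ holds for all $\alpha\ge0$ with a single constant, once $\lambda\geq1$. We also obtain a doubling inequality.

\begin{theorem}\label{th3}
There are $C$ and $r_0>0$ such that, for $w\in\Gamma$ and $0<r<r_0$,
\[
\|u\|_{L^2(\Gamma\cap B(w,2r))}\le e^{C\Lambda}\|u\|_{L^2(\Gamma\cap B(w,r))}.
\]
Hence $u|_\Gamma$ vanishes to order at most $C\Lambda$ at each point.
\end{theorem}

For fixed $j$, the $j$th eigenvalue is $-\alpha^2+O(|\alpha|)$ as $\alpha\to-\infty$ \cite{PP}. This gives the following consequence.

\begin{corollary}
Let $\Gamma$ be connected and fix $j$. As $\alpha\to-\infty$, the interior and boundary nodal sets of a $j$th eigenfunction have measure $O(|\alpha|^{1/2})$.
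\end{corollary}

\begin{remark}
Theorems \ref{th1} and \ref{th2} are sharp for every $\alpha$ and every order of magnitude of $\Lambda$, and the term $\sqrt\sigma$ in \eqref{Lam} is necessary; see Proposition \ref{sharp}. The form of $\Lambda$ agrees with the effective operator $-\triangle_\Gamma-\sigma K$ of Pankrashkin and Popoff \cite{PP}, where $K$ is the sum of the principal curvatures, and with Jin's nodal bound \cite{J} for semiclassical Schr\"odinger operators.
\end{remark}

\begin{remark}
Three questions are not settled here. We do not know whether the nodal bounds hold with $1+\sqrt{\lambda-\lambda_1(\alpha)}$ in place of $\Lambda$; the two differ only when $\lambda-\lambda_1=o(\sigma)$. We do not treat non-analytic boundaries. Finally, if $\Gamma$ is disconnected, we prove the three theorems only with $1+\sigma+\sqrt{|\lambda|}$ in place of $\Lambda$.
\end{remark}

Section 2 collects facts about holomorphic functions and reduces the problem to the case $\Lambda\ll\sigma$. Sections 3 and 4 estimate the interior nodal set near and away from the boundary. Section 5 treats the boundary and the sharpness of the results. The saddle point estimate used in Section 4 is proved in Section 6, and the appendix contains the proof of Proposition \ref{bdry}. Positive constants $C,c$ depend only on $\Omega$ and may change from line to line. A neighborhood is called \emph{fixed} if it depends only on $\Omega$. Real balls are denoted by $B$ and complex balls by $\B$.

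\section{Preliminary}

Near $\Gamma$ we use the analytic coordinates $x=w-t\nu(w)$, with $w\in\Gamma$ and $t=d(x)$. As in \cite{BL,Zh}, we multiply $u$ by an exponential of the distance. The function $v=e^{\sigma t}u$ satisfies
\begin{equation}\label{veq}
\triangle v-2\sigma\partial_tv+Wv=0,\qquad
\partial_tv=\alpha_+v\ \text{ on }\Gamma,\qquad
W=\lambda+\sigma^2-\sigma\triangle d.
\end{equation}
The potential $W$ is $O(\Lambda^2)$ on a fixed complex neighborhood of $\Gamma$. The large drift is normal to $\Gamma$ and does not affect tangential derivatives. This leads to the following estimate, proved in the appendix.

\begin{proposition}\label{bdry}
The trace $f=u|_\Gamma$ extends holomorphically to a fixed neighborhood $\Gamma_\C$ of $\Gamma$ in its complexification, and
\[
(1+|\alpha|)\sup_{\Gamma_\C}|f|\le e^{C\Lambda}\|u\|_{L^2(\Omega)} .
\]
\end{proposition}

We count zeros by the complex method of \cite{DF,Lin}. Let $x\in\R^m$ and $N\ge1$. We say that $h$ has \emph{order $N$ at $(x,\rho)$} if $h$ is holomorphic in $\B(x,4\rho)$, $|h|\le1$ there, and $\sup_{\B(x,\rho)}|h|\ge e^{-N}$. Let $E_j=\{z\in\C^m: z_i\in\R\text{ for }i\ne j\}$. We use Cartan's lemma in the following form; see \cite{Br}. If $h$ has order $N$ at $(x,\rho)$ and $E$ is $\R^m$ or some $E_j$, then
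\begin{equation}\label{cartan}
\big|\{z\in E\cap\B(x,2\rho):|h(z)|<e^{-\tau N}\}\big|\le Ce^{-c\tau}\rho^{\dim E},\qquad\tau>0.
\end{equation}

For a compactly supported smooth $\chi\ge0$, set
\[
\cN(h,\chi)=\frac1{2\pi}\sum_{j=1}^m\int_{E_j}\log|h|\;\triangle_{z_j}\chi .
\]
The $j$th term is the sum of $\chi$ over the zeros of $h$ in the variable $z_j$, integrated over the remaining real variables. So $\cN$ is additive and monotone in $\chi$, and it is unchanged when $h$ is multiplied by a zero-free holomorphic function. By integral geometry, $\cN(h,\chi)$ bounds the $H^{m-1}$ measure of the real zeros of $h$ in $\{\chi\geq1\}$. Let $\chi_{x,\rho}$ be a standard cutoff, equal to $1$ on $\B(x,\rho)$ and supported in $\B(x,2\rho)$.

\begin{lemma}\label{count}
If $h_1$ has order $N$ at $(x,\rho)$, then $\cN(h_1,\chi_{x,\rho})\le CN\rho^{m-1}$. If $h_2$ also has order $N$ at $(x,\rho)$ and $|h_1-h_2|\le e^{-\tau N}$ with $\tau\ge1$, then
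\[
|\cN(h_1,\chi_{x,\rho})-\cN(h_2,\chi_{x,\rho})|\le CNe^{-c_0\tau}\rho^{m-1},
\]
where $c_0=c_0(m)>0$.
\end{lemma}

\begin{proof}
Take $\rho=1$. By \eqref{cartan}, the $L^2(E_j\cap\B(x,2))$ norm of $\log|h_i|$ is at most $CN$. This proves the first claim. Where $|h_2|\ge2e^{-\tau N/2}$, the two logarithms differ by at most $e^{-\tau/2}$. The remaining set has measure at most $Ce^{-c\tau}$, and on it we apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{chain}
Let $X$ be $\overline\Omega$, a connected closed collar of $\Gamma$, or a component of $\Gamma$, and let $m=\dim X$. Suppose that $h$ is holomorphic with $|h|\le e^N$ on a fixed complex neighborhood of $X$, and that $\max_X|h|\ge e^{-N}$, where $N\geq1$. Then the following hold.
\begin{enumerate}
\item[(a)] Each ball of fixed small radius in $X$ contains a point where $|h|\ge e^{-CN}$.
\item[(b)] $H^{m-1}(X\cap\{h=0\})\le CN$, and $|X\cap\{|h|<e^{-\tau N}\}|\le Ce^{-c\tau}$.
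\item[(c)] In local coordinates, $\|h\|_{L^2(B(x,2r))}\le e^{CN}\|h\|_{L^2(B(x,r))}$ for $x\in X$ and $r<r_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying \eqref{cartan} along a chain of balls of fixed radius gives (a). Then (b) follows from Lemma \ref{count}, \eqref{cartan} and a finite covering. The function $\log\sup_{\B(x,r)}|h|$ is convex in $\log r$. By (a), its increment from $r$ to $4r$ is therefore at most $CN$ for all $r<r_0$. Now \eqref{cartan} at scale $r$ gives (c).
\end{proof}

We first prove a coarser form of the theorems, in which $\Gamma$ may be disconnected. Its interior part is essentially contained in \cite{Zh,LTY}.

\begin{proposition}\label{coarse}
Let $M=1+\sigma+\sqrt{|\lambda|}$. Then $u$ extends holomorphically to a fixed complex neighborhood of $\overline\Omega$, where $|u|\le e^{CM}\|u\|_{L^2(\Omega)}$. Theorems \ref{th1}--\ref{th3} hold with $M$ in place of $\Lambda$.
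\end{proposition}

\begin{proof}
Normalize $\|u\|_{L^2(\Omega)}=1$ and put $g=(1+|\alpha|)f$. The function $e^{\sqrt\lambda y}u(x)$ is harmonic in $\Omega\times\R$, with Cauchy data $e^{\sqrt\lambda y}(f,-\alpha f)$. We apply the linear Cauchy--Kovalevsky theorem \cite[Theorem 9.4.5]{H} and Holmgren's uniqueness theorem. For each fixed small $\rho$ they give a fixed $\rho'$ such that $u$ is holomorphic in $\B(w,\rho')$ for all $w\in\Gamma$, and
\begin{equation}\label{CK}
\sup_{\B(w,\rho')}|u|\le e^{CM}\sup_{\Gamma_\C\cap\B(w,\rho)}|g| .
\end{equation}
Since $\Lambda\le CM$, Proposition \ref{bdry} and interior estimates for harmonic functions give the stated extension.

Lemma \ref{chain} on $\overline\Omega$ now bounds the interior nodal set. It also shows that the left side of \eqref{CK} is at least $e^{-CM}$. By \eqref{cartan}, $\max|g|\ge e^{-CM}$ on each component of $\Gamma$. Lemma \ref{chain}, applied to $g$, gives the boundary statements.
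\end{proof}

If $\Lambda\ge\eps_0\sigma$ for a fixed $\eps_0>0$, then $M\le C\Lambda$ and Proposition \ref{coarse} proves the theorems. From now on, except in Proposition \ref{sharp} and the appendix, we assume that $\Gamma$ is connected and
\begin{equation}\label{small}
\eps:=\Lambda/\sigma\le\eps_0 .
\end{equation}
The small constant $\eps_0$ is chosen after all other constants. Under \eqref{small} we have $\lambda=-\gamma^2$ with $\gamma>0$ and $|\gamma-\sigma|\le\eps\Lambda$. Since $\sigma\le\Lambda^2$, fixed powers of $\sigma$ are absorbed by $e^{C\Lambda}$. We normalize $\max_\Gamma|f|=1$. The maximum principle gives $|u|\le1$, and so
\begin{equation}\label{fbound}
\max_\Gamma|f|=1,\qquad \sup_{\Gamma_\C}|f|\le e^{C\Lambda}.
\end{equation}

\section{Interior nodal sets near the boundary}

Let $G$ be the decaying fundamental solution of $-\triangle+\gamma^2$. Green's formula and the boundary condition give $u=\int_\Gamma(\sigma G-\partial_\nu G)f\,dS$. Write $R(z,w)=(\sum_i(z_i-w_i)^2)^{1/2}$. The kernel $G$ is a constant times $(\gamma/R)^{n/2-1}K_{n/2-1}(\gamma R)$. Hence, for each fixed $d_0>0$, the asymptotics of the Bessel function and \eqref{fbound} show that $u=u_\Gamma$, where for $E\subset\Gamma$
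\begin{equation}\label{green}
u_E(z)=\int_Ee^{-\gamma R(z,w)}a(z,w)\,dS(w),\qquad |a|\le e^{C\Lambda}.
\end{equation}
The amplitude $a$ is holomorphic and obeys this bound on a fixed complex neighborhood of $\{x\in\Omega:d\ge d_0\}\times\Gamma$. In particular, if $d(x)\ge d_0$, then
\begin{equation}\label{crude}
|u_E(z)|\le e^{C\Lambda-\gamma\dist(x,E)}\qquad\text{for }z\in\B(x,4\sqrt n\,\eps).
\end{equation}

Let $\Omega_\rho=\{x\in\overline\Omega:d(x)\le\rho\}$. The next proof sums a formal solution up to an exponentially small error, a standard device in the analytic category \cite{Sj}. Exponentially accurate approximations were used for Steklov nodal sets in \cite{PST}.

\begin{proposition}\label{collar}
There is $d_0>0$ such that $v=e^{\sigma t}u$ is holomorphic, with $|v|\le e^{C\Lambda}$, on a fixed complex neighborhood of $\Omega_{4d_0}$.
\end{proposition}

\begin{proof}
Put $\cP=\triangle+W$, so that $2\sigma\partial_tv=\cP v$. Define
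\[
v_0(w,t)=f(w),\qquad v_{j+1}(w,t)=\frac1{2\sigma}\int_0^t(\cP v_j)(w,t')\,dt'.
\]
Let $s$ be an analytic coordinate on $\Gamma$. We work on the complex domain where $\delta:=\rho_0-|s|-|t|>0$, with $\rho_0<1$ fixed and small. If $|h|\le A\delta^{-j}$ there, Cauchy's estimates on balls of radius $\delta/(2j+4)$ give
\[
|\cP h|\le CA\big((j+1)^2+\Lambda^2\big)\delta^{-j-2}.
\]
Integrating along the segment from $0$ to $t$ and using induction, we find
\[
|v_j|\le e^{C\Lambda}\prod_{i=1}^j\frac{C(i+\Lambda^2/i)}{\sigma\delta}.
\]
Let $J=\lfloor c\sigma\rfloor$ with $c$ small. For $\delta\ge\rho_0/2$ and $j\le J$, the product is at most
\[
4^{-j}\prod_{i=1}^j(1+C\Lambda/i)\le 2^{-j}e^{C\Lambda}.
\]
Thus $\tilde v=\sum_{j\le J}v_j$ is bounded by $e^{C\Lambda}$ on a fixed complex neighborhood of $\Gamma$. Moreover, on a slightly smaller neighborhood,
\[
\cP\tilde v-2\sigma\partial_t\tilde v=\cP v_J=O(e^{-c\sigma}).
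\]

Consider $h=u-e^{-\sigma t}\tilde v$ on a fixed thin collar $\Omega_{t_1}$. It vanishes on $\Gamma$ and satisfies $|(\triangle-\gamma^2)h|\le e^{-c\sigma}$. On $\{t=t_1\}$ we have $|h|\le e^{-c\sigma}$, by \eqref{crude} and \eqref{small}. The maximum principle gives $|h|\le e^{-c'\sigma}$ on $\Omega_{t_1}$. By Proposition \ref{coarse}, also $|h|\le e^{C\sigma}$ on $\B(w,\rho)$ for $w\in\Gamma$ and a fixed $\rho$.

Let $T$ be the Taylor polynomial of $h$ at $w$ of degree $m$. For $0<\theta<1/2$ we have $|h-T|\le2\theta^{m+1}e^{C\sigma}$ on $\B(w,\theta\rho)$. Since $\Omega\cap B(w,\theta\rho)$ contains a ball of comparable radius,
\[
\sup_{\B(w,\theta\rho)}|T|\le C_1^m\sup_{\Omega\cap B(w,\theta\rho)}|T|,
\]
with $C_1$ independent of $\theta$. Choose $m=\lfloor c\sigma\rfloor$ so that $C_1^m\le e^{c'\sigma/2}$, and then choose $\theta$ small and fixed. We obtain $|h|\le e^{-c\sigma}$ on $\B(w,\theta\rho)$. On a smaller fixed neighborhood $|e^{\sigma t}h|\le1$, and $v=\tilde v+e^{\sigma t}h$ has the required bound.
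\end{proof}

We fix this $d_0$ for the rest of the paper. Lemma \ref{chain}, applied to $v$, gives
\begin{equation}\label{near}
H^{n-1}(\Omega_{4d_0}\cap\{u=0\})\le C\Lambda .
\end{equation}

\section{Interior nodal sets away from the boundary}

Let $k_i(w)$ be the principal curvatures of $\Gamma$, taken positive for a ball. Let $T(w)$ be the largest $t$ with $d(w-t\nu(w))=t$. Almost every $x\in\Omega$ has a unique nearest point $w\in\Gamma$, and then $x=w-t\nu(w)$ with $t=d(x)\le T(w)$. We attach three quantities to $(w,t)$, and hence to $x$:
\[
r=T(w)-t,\qquad \kappa=1-t\max_ik_i(w),\qquad L=1+\frac1\Lambda\log\frac1{|f(w)|}.
\]
Here $r$ is the distance to the cut locus along the normal ray, and $\kappa$ vanishes at the first focal point.

Let $\kappa_0(w)\ge0$ be the value of $\kappa$ at $t=T(w)$. Then
\begin{equation}\label{kappa}
c(\kappa_0+r)\le\kappa\le C(\kappa_0+r).
\end{equation}
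Indeed, $\kappa=\kappa_0+r\max_ik_i$, and both $\kappa$ and $\kappa_0$ are comparable to $1$ unless $\max_ik_i\ge c$. The Jacobian $\prod_i(1-tk_i)$ of the map $(w,t)\mapsto w-t\nu(w)$ is at most $C\kappa$ wherever $\kappa\geq0$ and $0\le t\le C$. From \eqref{fbound} and Lemma \ref{chain} we get
\begin{equation}\label{tail}
|\{w\in\Gamma:L>\tau\}|+|\{x\in\Omega:L>\tau\}|\le Ce^{-c\tau}.
\end{equation}

The following lower bound holds however degenerate the set of nearest points is.

\begin{lemma}\label{lower}
If $d(x)\ge d_0$ and $L=L(x)\le\eps^{-1/2}$, then
\[
\sup_{B(x,\eps)}|u|\ge e^{-\gamma d(x)-C\Lambda L^2}.
\]
\end{lemma}

\begin{proof}
Compact subsets of $\R^n$ are polynomially convex. The Bernstein--Walsh--Siciak theorem \cite{Si} therefore shows that a function holomorphic and bounded by $1$ on a fixed complex neighborhood of $\Omega_{d_0}$ is within $Ce^{-cN}$, on $\Omega_{d_0}$, of a polynomial of degree at most $N$. We apply this to $v$ with $N=\lceil C_1\Lambda L\rceil$. We obtain a real polynomial $Y$ of degree at most $N$ with
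\[
|v-Y|\le e^{C\Lambda-cN}\ \text{ on }\Omega_{d_0},\qquad |Y|\le e^{C\Lambda+CN}\ \text{ on }\overline\Omega.
\]

Let $S=\partial B(x,d(x))$. This sphere passes through the nearest point $w$. On $\Omega_{d_0}$ we have $u=e^{-\sigma d}v$, and elsewhere we use \eqref{crude}. Thus
\[
\int_SuY\ge\int_{S\cap\Omega_{d_0}}e^{-\sigma d}v^2-e^{C\Lambda-cN}-e^{C\Lambda+CN-\gamma d_0}.
\]
We have $|v(w)|\geq e^{-\Lambda L}$ and $|\nabla v|\le e^{C\Lambda}$. Integrating over a cap of radius $e^{-C\Lambda L}$ about $w$ shows that the first term on the right is at least $e^{-C\Lambda L}$. The second term is negligible if $C_1$ is large. The third is then negligible as well, because $N\le2C_1\sqrt\eps\,\sigma$. It follows that the projection of $u|_S$ onto the spherical harmonics of degree at most $N$ has $L^2$ norm at least $e^{-C\Lambda L}$.

In $B(x,d(x))$, the component of $u$ of degree $\ell$ has radial factor $i_\ell(\gamma|y-x|)$, where $i_\ell(\rho)=\rho^{1-n/2}I_{\ell+n/2-1}(\rho)$. We have $i_\ell(\rho)\le e^\rho$ for $\rho\ge1$. The first term of the power series gives $i_\ell(\rho)\ge c(\rho/(2\ell+n))^\ell$. Since $\gamma\eps\ge\Lambda/2$,
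\[
\frac{i_\ell(\gamma\eps)}{i_\ell(\gamma d(x))}\ge e^{-\gamma d(x)}(CL)^{-N}\qquad(\ell\le N).
\]
Orthogonality on $\partial B(x,\eps)$ completes the proof.
\end{proof}

The next proposition isolates the contribution of one nearest point. Its proof is in Section 6.

\begin{proposition}\label{saddle}
There is $c_2>0$ with the following property. Let $d(x_0)\ge3d_0$, let $w_0$ be a nearest point to $x_0$, and suppose that $\kappa=\kappa(w_0,d(x_0))>0$. Put $\rho=c_2\kappa^{3/2}$. Then there are a set $\cE\subset\Gamma$ and a holomorphic map $w_*:\B(x_0,4\rho)\to\Gamma_\C$ such that, with $d_*(z)=R(z,w_*(z))$, the following hold.
\begin{enumerate}
\item[(a)] $|e^{\gamma d_*}u_\cE|\le e^{C\Lambda}$ on $\B(x_0,4\rho)$.
\item[(b)] For real $x\in B(x_0,4\rho)$, the point $w_*(x)$ lies in $\Gamma$ and is a nondegenerate local minimum of $|x-\cdot|$, with $0<\kappa(w_*(x),d_*(x))\le C\kappa$. If $x$ lies on the normal line through $w_0$, then $w_*(x)=w_0$.
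\item[(c)] If $x\in B(x_0,4\rho)$ and $w_*(x)$ is a nearest point to $x$, then
\[
\dist(x,\Gamma\setminus\cE)\ge d(x)+c\,r(x)\kappa .
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th1}]
By \eqref{near}, it remains to consider the cubes $Q$ of a grid of side $\eps$ that meet $\Omega\setminus\Omega_{4d_0}$.

\emph{Step 1. Choice of a point in each cube.} Let $c_3>0$ be a small constant, specified in Step 2. With $c_0$ from Lemma \ref{count}, define
\[
\tau(x)=\frac{c_3\,r\kappa}{\eps L^2},\qquad \omega(x)=L^2e^{-c_0\tau(x)}.
\]
The Jacobian bound, \eqref{kappa} and \eqref{tail} give
\[
\int_\Omega\omega\,dx\le C\int_\Gamma L^2\int_0^\infty e^{-cr(\kappa_0+r)/(\eps L^2)}(\kappa_0+r)\,dr\,dS
\le C\eps\int_\Gamma L^4\,dS\le C\eps .
\]
By \eqref{tail} and Chebyshev's inequality, each $Q$ contains a point $x_Q$ with a unique nearest point, such that $L(x_Q)\le C\log(1/\eps)$ and $\omega(x_Q)$ is at most twice the mean of $\omega$ over $Q$. Hence
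\begin{equation}\label{errors}
\sum_Q\Lambda\eps^{n-1}\omega(x_Q)\le C\Lambda .
\end{equation}

Put $\chi_Q=\chi_{x_Q,\sqrt n\eps}$. By \eqref{crude} and Lemma \ref{lower}, we can fix $C_1,C_2$ so that the function
\[
h_Q=e^{\gamma d(x_Q)-C_1\Lambda}u
\]
has order $N_Q=C_2\Lambda L(x_Q)^2$ at $(x_Q,\sqrt n\eps)$, with $\sup_{B(x_Q,\eps)}|h_Q|\ge2e^{-N_Q}$. We take $C_1$ to be at least the constant in \eqref{crude}. Call $Q$ \emph{good} if $\tau(x_Q)\ge1$. If $Q$ is not good, Lemma \ref{count} gives
\begin{equation}\label{bad}
\cN(u,\chi_Q)\le C\Lambda\eps^{n-1}\omega(x_Q).
\end{equation}

\emph{Step 2. Grouping the good cubes.} For a good cube, \eqref{kappa} gives $\kappa(x_Q)^2\ge c\eps$. So $\kappa(x_Q)^{3/2}$ is much larger than $\eps$. For each dyadic $\delta$, take a grid of half-open cubes $P$ of diameter $c_2\delta^{3/2}/2$. If $\delta<\kappa(x_Q)\le2\delta$ and $x_Q\in P$, Proposition \ref{saddle} at $x_Q$ defines a map $w_*$ on $P$. We put two good cubes in the same \emph{group} if they have the same $\delta$, the same $P$ and the same map $w_*|_P$.

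Two continuous branches of nondegenerate critical points that agree at one point of $P$ agree on all of $P$. Hence, for fixed $\delta$, the sets
\[
\{(w_*(x),d_*(x)):x\in P\}
\]
belonging to different groups are disjoint. Each is mapped onto its cube $P$ by $(w,t)\mapsto w-t\nu(w)$, and each lies in $\{0<\kappa\le C\delta,\ 0<t\le C\}$. On this last set the Jacobian is at most $C\delta$, and for each $w$ the variable $t$ ranges over an interval of length at most $C\delta$. Therefore
\begin{equation}\label{groups}
\text{the number of groups with parameter }\delta\text{ is at most }C\delta^{2-3n/2}.
\end{equation}

Fix a group and one of its cubes $Q_0$. Let $\cE,w_*,d_*,\rho$ be given by Proposition \ref{saddle} at $x_0=x_{Q_0}$. For every $Q$ in the group, $w_*(x_Q)$ is the nearest point to $x_Q$. By (c) and \eqref{crude},
\begin{equation}\label{approx}
e^{\gamma d(x_Q)-C_1\Lambda}|u-u_\cE|\le e^{-c\gamma r(x_Q)\kappa(x_Q)}\le e^{-\tau(x_Q)N_Q}
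\end{equation}
on $\B(x_Q,4\sqrt n\eps)$. The last inequality holds for a small $c_3$, which we now fix. Thus $e^{\gamma d(x_Q)-C_1\Lambda}u_\cE$ also has order $N_Q$ at $(x_Q,\sqrt n\eps)$. Put $F=e^{\gamma d_*}u_\cE$. Lemma \ref{count} gives
\begin{equation}\label{good}
\cN(u,\chi_Q)\le\cN(F,\chi_Q)+C\Lambda\eps^{n-1}\omega(x_Q).
\end{equation}
The supports of the $\chi_Q$ have bounded overlap and lie in $\B(x_0,\rho)$. Hence the sum of $\cN(F,\chi_Q)$ over the group is at most $C\cN(F,\chi_{x_0,\rho})$.

\emph{Step 3. A lower bound for $F$.} Put $\ell_\delta=2+|\log\delta|$. We claim that
\begin{equation}\label{Flow}
\sup_{B(x_0,\rho)}|F|\ge e^{-C\Lambda\ell_\delta^2}.
\end{equation}
At real points $d_*\ge d$. So it suffices to find $y\in B(x_0,\rho)$ with $|u_\cE(y)|\ge e^{-\gamma d(y)-C\Lambda\ell_\delta^2}$.

If $\delta\le\eps^{1/3}$, then $L(x_0)\le C\ell_\delta$. The required point exists in $B(x_0,\eps)$, by \eqref{approx} and the lower bound for $h_{Q_0}$.

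Suppose that $\delta>\eps^{1/3}$. Move $x_0$ a distance $\rho/2$ towards its nearest point, and call the new point $x'$. Then $r(x')\ge\rho/2$. By (b) and (c),
\[
\dist(y,\Gamma\setminus\cE)\ge d(y)+c\delta^{5/2}
\]
at $y=x'$, and hence, with a smaller $c$, for all $y\in B(x',c\delta^{5/2})$. By \eqref{tail}, this ball contains a point $y_0$ with $L(y_0)\le C\ell_\delta$. We have
\[
\gamma\delta^{5/2}\ge\tfrac12\Lambda\eps^{-1/6},
\]
which is much larger than $\Lambda\ell_\delta^2$. So on $B(y_0,\eps)$ the bound \eqref{crude} for $u-u_\cE$ is less than half of the lower bound in Lemma \ref{lower}. This proves \eqref{Flow}.

\emph{Step 4. Summation.} By (a), \eqref{Flow} and Lemma \ref{count},
\[
\cN(F,\chi_{x_0,\rho})\le C\Lambda\ell_\delta^2\,\delta^{3(n-1)/2}.
\]
Combining this with \eqref{errors}, \eqref{bad}, \eqref{groups} and \eqref{good}, we obtain
\[
H^{n-1}(\{u=0\}\cap\Omega\setminus\Omega_{4d_0})\le\sum_Q\cN(u,\chi_Q)
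\le C\Lambda+C\Lambda\sum_{\substack{\delta\le C\\ \delta\text{ dyadic}}}\delta^{1/2}\ell_\delta^2\le C\Lambda .
\]
Together with \eqref{near}, this proves the theorem.
\end{proof}

\section{Boundary doubling inequality and boundary nodal sets}

\begin{proof}[Proof of Theorems \ref{th2} and \ref{th3}]
Outside the range \eqref{small}, both theorems follow from Proposition \ref{coarse}. In that range, \eqref{fbound} and the connectedness of $\Gamma$ allow us to apply Lemma \ref{chain} to $f$ with $N=C\Lambda$. Part (b) gives Theorem \ref{th2}. Part (c), applied a bounded number of times to pass from coordinate balls to Euclidean balls, gives the doubling inequality. The bound on the vanishing order follows by letting $r\to0$.
\end{proof}

We now show that the nodal bounds cannot be improved.

\begin{proposition}\label{sharp}
Let $\Omega$ be the unit ball.
\begin{enumerate}
\item[(a)] For every $\alpha\in\R$ and every integer $\ell\ge\max(1,\sqrt\sigma)$, there is an eigenfunction with $c\ell\le\Lambda\le C\ell$ whose interior and boundary nodal sets both have measure at least $c\Lambda$.
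\item[(b)] There is a sequence $\alpha\to-\infty$ with eigenfunctions such that $\lambda=-\alpha^2$ and both nodal sets have measure at least $c|\alpha|^{1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ be the spherical harmonic $\operatorname{Re}(x_1+ix_2)^\ell$, and put $b=\ell(\ell+n-2)$. Let $\lambda^{(\ell)}(\alpha)$ be the lowest eigenvalue among functions of the form $\phi(|x|)Y(x/|x|)$. The corresponding eigenfunction vanishes on $\ell$ hyperplanes through the origin. So both nodal sets have measure at least $c\ell$.

The test function $\phi(\rho)=\rho^\ell(1-\rho)$ gives $\lambda^{(\ell)}\le C\ell^2$ for all $\alpha$. For $\sigma\ge1$, the test function $\phi(\rho)=\rho^\sigma$ gives
\begin{equation}\label{test}
\lambda^{(\ell)}\le(2\sigma+n)\Big(\frac{\sigma^2+b}{2\sigma+n-2}-\sigma\Big)\le-\sigma^2-(n-1)\sigma+2b .
\end{equation}
Also $\lambda^{(\ell)}\ge\lambda_1\ge-\sigma^2-C(1+\sigma)$. Hence $\Lambda\le C\ell$ when $\ell^2\ge\sigma$. Theorem \ref{th1} gives $\ell\le C\Lambda$, and (a) follows.

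The continuous function $\lambda^{(\ell)}(-\sigma)+\sigma^2$ is positive at $\sigma=0$. By \eqref{test}, it is negative at $\sigma=3b$. So it vanishes at some $\sigma\le3b$, and there $\ell\ge c\sqrt\sigma$. Theorem \ref{th1} forces $\sigma\to\infty$ as $\ell\to\infty$. This proves (b).
\end{proof}

\section{Saddle point estimates}

We prove Proposition \ref{saddle}. The contour deformation is the usual one in the method of steepest descent \cite{Sj}. To follow its dependence on $\kappa$, we use Glaeser's observation \cite{G} that nonnegativity bounds odd Taylor coefficients in terms of the even ones.

\begin{proof}[Proof of Proposition \ref{saddle}]
Parametrize $\Gamma$ near $w_0$ as a graph $w(s)$ over its tangent plane. Write
\[
\phi(s)=|x_0-w(s)|-d(x_0)=\tfrac12A(s)+\phi_3(s)+O(|s|^4),
\]
where $A$ is a quadratic form and $\phi_3$ is a cubic form. With $t=d(x_0)$, the eigenvalues of $A$ are $(1-tk_i)/t$. They lie between $c\kappa$ and $C$.

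Since $w_0$ is a nearest point, $\phi\ge0$ on a fixed real ball. For real $s\neq0$, use this inequality at the two points $\pm c\,A(s)^{1/2}|s|^{-2}s$, which lie in that ball. We obtain
\begin{equation}\label{glaeser}
|\phi_3(s)|\le CA(s)^{1/2}|s|^2 .
\end{equation}
Since $|s|^2\le CA(s)/\kappa$, it follows that
\begin{equation}\label{quad}
\phi(s)\ge\tfrac14A(s)\qquad\text{for real }|s|\le c\sqrt\kappa .
\end{equation}

Regard $A$ as a matrix and substitute $s=\kappa A^{-1/2}\xi$. Then $|s|\le C\sqrt\kappa|\xi|$. Define
\[
\Phi(z,\xi)=\kappa^{-2}\big(R(z,w(s))-R(z,w_0)\big).
\]
By \eqref{glaeser}, the cubic part of $\Phi(x_0,\cdot)$ is bounded on the real unit ball, so its coefficients are bounded. Hence, for complex $|\xi|\le c$,
\[
\Phi(x_0,\xi)=\tfrac12\xi\cdot\xi+O(|\xi|^3),
\]
uniformly in $x_0$. For $|z-x_0|\le4c_2\kappa^{3/2}$ we also have
\[
|\Phi(z,\xi)-\Phi(x_0,\xi)|\le C\kappa^{-2}|z-x_0||s|\le Cc_2 .
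\]
Choose $c_1$ small, and then $c_2$ much smaller. By Cauchy's estimates, the Hessian of $\Phi(z,\cdot)$ is within $1/10$ of the identity on $\B(0,2c_1)$. The contraction principle gives a unique critical point $\xi_*(z)$ in this ball. It is holomorphic in $z$ and real for real $z$, and $|\xi_*|\le c_1/100$.

Let $w_*(z)$ be the point corresponding to $\xi_*(z)$, and let $\cE$ correspond to the real ball $|\xi|\le c_1$. For real $x$, the Hessian of $|x-w(s)|$ at the critical point lies between $A/2$ and $2A$. If $x$ is on the normal line through $w_0$, then $\xi=0$ is critical. This proves (b).

To prove (a), let $\chi$ be a cutoff equal to $1$ for $|\eta|\le c_1/2$ and to $0$ near $|\eta|=c_1$. By Stokes' theorem, the domain of integration in $u_\cE(z)$ may be replaced by the contour
\[
\xi=\eta+\chi(\eta)\xi_*(z),\qquad \eta\in\R^{n-1},\quad|\eta|\le c_1 .
\]
On this contour $\zeta=\xi-\xi_*$ satisfies $|\operatorname{Im}\zeta|\le|\operatorname{Re}\zeta|/10$. Therefore
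\[
\operatorname{Re}\big(\Phi(z,\xi)-\Phi(z,\xi_*)\big)\ge\tfrac12\operatorname{Re}(\zeta\cdot\zeta)-\tfrac1{20}|\zeta|^2\ge0 .
\]
Thus $\operatorname{Re}R\ge\operatorname{Re}d_*$ on the contour, and (a) follows from \eqref{green}.

For (c), write $w_*=w_*(x)$, $t=d(x)$ and $r=r(x)$. The ball of radius $t+r$ tangent to $\Gamma$ at $w_*$ lies in $\Omega$. So every $w\in\Gamma$ satisfies $|w-w_*|^2\ge-2(t+r)\,\nu(w_*)\cdot(w-w_*)$, and consequently
\[
|x-w|^2\ge t^2+\frac r{t+r}|w-w_*|^2 .
\]
If $|w-w_*|\ge c\sqrt\kappa$, this gives $|x-w|\ge t+cr\kappa$.

Now let $|w-w_*|\le c\sqrt\kappa$ and $w\notin\cE$. Then $|\xi-\xi_*|\ge c_1/2$, so $A(s-s_*)\ge c\kappa^2$, where $s_*$ is the coordinate of $w_*$. Since $w_*$ is a nearest point to $x$, the proof of \eqref{quad} applies at $(x,w_*)$, where the Hessian is comparable to $A$. It gives $|x-w|\ge t+c\kappa^2$. Finally, $r\le C\kappa$ by \eqref{kappa} and (b). This proves (c).
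\end{proof}

\section{Appendix}

We prove Proposition \ref{bdry} for all $\alpha$ and $\lambda$. The argument is the tangential step of Morrey and Nirenberg \cite{MN}, carried out in a weighted space.

\begin{proof}[Proof of Proposition \ref{bdry}]
Normalize $\|u\|_{L^2(\Omega)}=1$. Choose local analytic coordinates $s$ on $\Gamma$ in which $dS=ds$. They are obtained from any analytic chart by replacing $s_1$ with the integral of the surface density in $s_1$. The weak form of \eqref{veq} is
\begin{equation}\label{weak}
\iint e^{-2\sigma t}\big(a^{ij}\partial_iv\,\partial_j\varphi-qv\varphi\big)\,ds\,dt+\alpha_+\int_{t=0}v\varphi\,ds=0 .
\end{equation}
Here $(a^{ij})$ is analytic, uniformly positive definite, and independent of $\alpha$ and $\lambda$. Also $|\partial^\beta q|\le C^{|\beta|+1}|\beta|!\,\Lambda^2$.

Fix $N\ge1$ and put $\Theta=\Lambda+N$. For $0\le j\le N+1$, let $\rho_j=\rho_0(2-j/(N+1))$, with $\rho_0$ fixed and small. Let $\|\cdot\|_j$ be the norm of $L^2(e^{-2\sigma t}ds\,dt)$ on $D_j=\{|s|<\rho_j,\ 0\le t<\rho_j\}$. Then $\|v\|_0\le C$. Define
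\[
A_j=\max_{|\beta|=j}\big(\Theta\|\partial_s^\beta v\|_{j+1}+\|\nabla\partial_s^\beta v\|_{j+1}\big),\qquad0\le j\le N.
\]
Let $\chi$ equal $1$ on $D_{j+1}$ and vanish outside $D_j$, with $|\nabla\chi|\le C\Theta$. For $|\beta|=j$, take $\varphi=(-1)^j\partial_s^\beta(\chi^2\partial_s^\beta v)$ in \eqref{weak} and integrate by parts in $s$. The weight is never differentiated. The boundary term becomes $\alpha_+\int\chi^2(\partial_s^\beta v)^2\ge0$, and we discard it. For $j=0$ this gives $A_0\le C\Theta$.

For $j\ge1$, put $\Sigma=\sum_{l=1}^j(C\Theta)^lA_{j-l}$. Leibniz' rule and the inequality $\binom jl\,l!\le\Theta^l$ give
\[
\|\partial_s^\beta(a\nabla v)-a\nabla\partial_s^\beta v\|_j+\Theta^{-1}\|\partial_s^\beta(qv)\|_j+\Theta\|\partial_s^\beta v\|_j\le C\Sigma .
\]
Hence $\|\chi\nabla\partial_s^\beta v\|_j^2\le C\Sigma\|\chi\nabla\partial_s^\beta v\|_j+C\Sigma^2$, and so $A_j\le C\Sigma$. By induction,
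\[
A_N\le(C(\Lambda+N))^{N+1}\le e^{C\Lambda}C^NN! .
\]

On the fixed set $\{|s|<\rho_0,\ 0\le t<\rho_0\}$, the weighted norms of $\partial_s^\beta v$ and $\partial_s^\beta\nabla v$ are therefore at most $e^{C\Lambda}C^{|\beta|}|\beta|!$ for all $\beta$. Solving \eqref{veq} for $\partial_t^2v$ gives a bound of the same form for $\partial_s^\beta\partial_t^2v$, because $\sigma\le\Lambda^2$. Taking traces at $t=0$ costs a factor $C(1+\sigma)$. By Sobolev's inequality in $s$, the functions $f=v|_{t=0}$ and $\alpha_+f=\partial_tv|_{t=0}$ satisfy
\[
(1+\alpha_+)|\partial_s^\beta f|\le e^{C\Lambda}C^{|\beta|}|\beta|!\qquad\text{for }|s|<\rho_0/2 .
\]
We sum the Taylor series and cover $\Gamma$ by finitely many charts. Since $1+\sigma\le e^{C\Lambda}$, the proposition follows.
\end{proof}

\end{document}
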